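\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\PP{\mathbb{P}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\an}{an}

\begin{document}

\title[Lifting Multiples of Tropical Curves]{Lifting Multiples of Tropical Curves in Tori and Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A balanced weighted graph that is not the tropicalization of an algebraic curve may become one when its weights are multiplied by an integer. We study how large that integer must be, in residue characteristic zero. We show that lifts can be glued along separating points at the cost of an explicit multiple, which is read off from linear systems on graphs. In particular, twice any tropical curve of genus one is the tropicalization of an elliptic curve. In genus $g$, the basic failure of well-spacedness disappears exactly at the multiple $g+1$. In abelian varieties, by contrast, we give an obstruction that no multiple removes.
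\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be the completion of the field of complex Puiseux series in $t$, and let $T=(\K^*)^n$. A map $f:C^*\rightarrow T$ of a smooth connected curve has a tropicalization $\Trop(f)$, a balanced weighted graph in $\R^n$. We call the weighted graphs that arise in this way {\em realizable}. The lifting problem asks for a description of them.

A trivalent tropical curve lifts if it is regular, that is, if its deformation space has the expected dimension \cite{Spe05,N1,Tyomkin}. Regularity fails as soon as a cycle lies in a hyperplane, and Mikhalkin \cite{M04} found a tropical cubic of this kind that is not realizable. Speyer \cite{Spe14} explained the example by his well-spacedness condition, and the genus one problem was completed in \cite{RSW}. Higher genus conditions were found by Nishinou \cite{N1} and by Katz \cite{K}, who derived them from Baker's specialization of linear systems \cite{B}. For an approach through Hurwitz theory, see \cite{LNR}.

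These conditions are tested on a parameterization with given weights. They do not say whether the underlying {\em set} of a tropical curve $\Sigma$ is a tropicalization. For that, one must consider the multiples $N\Sigma$, obtained by multiplying every weight by $N$, and all of their parameterizations. In this paper, we give a construction and two obstructions for such multiples.

Let $h:\Gamma\rightarrow\R^n$ be a parameterized tropical curve, and write $[h]$ for its weighted image. If we cut $\Gamma$ at some separating points and restore balancing by adding a ray on both sides of each cut, we obtain smaller tropical curves, the {\em pieces} of $h$. The pieces may all lift while $h$ does not; this is what happens in Mikhalkin's example and in the genus $3$ example of \cite{K}. Our main result says that such a failure can always be repaired, and gives the cost.

\begin{theorem}\label{main}
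Suppose that $h:\Gamma\rightarrow\R^n$ is cut into subgraphs $\Gamma_1,\dots,\Gamma_k$ and that each of the resulting pieces lifts. Let $N_1,\dots,N_k$ be positive integers such that, for every cut point $x\in\Gamma_i$,
\begin{equation}\label{condition}
K_{\Gamma_i}-(N_i-1)(x)\ \text{is not equivalent to an effective divisor.}
\end{equation}
Then $N_1\cdots N_k\,[h]$ is realizable. If $\Gamma_2,\dots,\Gamma_k$ are trees and $N_2=\dots=N_k=1$, then it is realized by a curve of the same genus as $\Gamma$.
\end{theorem}

Precise definitions are in sections 2 and 3. If $\Gamma_i$ has genus $g_i$, then (\ref{condition}) holds for degree reasons when $N_i\geq 2g_i$. It holds for $N_i\geq g_i+1$ when $x$ is not a Weierstrass point of $\Gamma_i$. The bound $2g_i$ does not depend on $n$, on the degree, or on the edge lengths.

Call the components of positive genus that remain after deleting the bridges and legs of $\Gamma$ its {\em blocks}. A block is {\em regular in its span} if it is regular in the smallest affine space containing its image. Trivalent immersed blocks that are cycles, or that lie in planes, have this property.

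\begin{corollary}\label{cor}
Let $h:\Gamma\rightarrow\R^n$ be a parameterized tropical curve of genus $g\geq 1$.
\begin{enumerate}
\item If $g=1$, then $N[h]$ is realized by an elliptic curve for every $N\geq 2$. More generally, if the cycles of $\Gamma$ are disjoint, then $2^g[h]$ is realizable.
\item If every block is regular in its span, and the blocks have genera $g_1,\dots,g_b$, then $N_1\cdots N_b[h]$ is realizable whenever $N_i\geq 2g_i$ for all $i$. If $b=1$, it is realized in genus $g$.
\end{enumerate}
\end{corollary}

The threshold in Theorem \ref{main} cannot be lowered in general, even by using curves of arbitrarily large genus. We determine all realizable multiples for the basic obstructed configuration of \cite{K}, a curve that leaves a hyperplane at a single trivalent vertex.

\begin{theorem}\label{sharp}
Let $\Sigma_0\subset\R^n\times\{0\}\subset\R^{n+1}$ be an embedded trivalent tropical curve of genus $g$ that lifts. Let $x$ be a rational interior point of a ray of slope $u$, and suppose that $x$ is not a Weierstrass point. Form $\Sigma$ by replacing the part of the ray beyond $x$ with two rays of slopes $e_{n+1}$ and $u-e_{n+1}$. Then $N\Sigma$ is realizable if and only if $N\geq g+1$. Such pairs $(\Sigma_0,x)$ exist, with $n=2$, for every $g\geq 1$.
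\end{theorem}

One might expect every obstruction for curves to disappear on passing to a multiple, as long as the homology class is algebraic. This is false in abelian varieties. Let $Q=(Q_{ij})$ be a symmetric $n\times n$ matrix over $\K^*$ such that $B=\val Q$ is positive definite. The quotient of $T$ by the columns of $Q$ is a principally polarized abelian variety $A_Q$, and $\val$ induces a tropicalization map $A_Q^{\an}\rightarrow\R^n/B\Z^n$ \cite{BL}. Write $c_{ij}\in\C^*$ for the leading coefficient of $Q_{ij}$.

\begin{theorem}\label{abelian}
Suppose that the $c_{ij}$ with $i\leq j$ are multiplicatively independent. Let $\Sigma\subset\R^n/B\Z^n$ be an embedded trivalent tropical curve whose edge directions lie on a quadric cone. Then no curve in $A_Q$ has tropicalization contained in $\Sigma$. This applies, in particular, to the Abel--Jacobi image of any bridgeless trivalent graph of genus $n\geq 4$ in its tropical Jacobian.
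\end{theorem}

For example, one may take the $c_{ij}$ to be distinct primes. The class of the Abel--Jacobi image is $[\Theta]^{n-1}/(n-1)!$ by the tropical Poincar\'e formula \cite{GS}, so the obstruction is not homological.

We prove Theorem \ref{main} without deforming anything. We take lifts $C_i$ of the pieces and write down a curve in $C_1\times\dots\times C_k$, with one equation for each cut point. The equations allow only one coordinate at a time to move in $\Gamma$, and they force the auxiliary rays to cancel in pairs when the maps to $T$ are multiplied. Condition (\ref{condition}) supplies the functions that enter the equations, by a version of the Weierstrass gap theorem for a disc.

Several ingredients come from earlier work. Gap sequences along a skeleton are part of the theory of limit linear series; see \cite{A}. The lower bound in Theorem \ref{sharp} combines Baker's specialization with the push-forward of divisors under harmonic morphisms \cite{BN}. Theorem \ref{abelian} extends the Menelaus relation for abelian surfaces used by Nishinou \cite{N2} and Blomme \cite{Bl}. That relation uses one alternating form on the whole curve, while we let the form vary from vertex to vertex.

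We do not solve the lifting problem for multiples in general. Our construction says nothing new about a block that is superabundant in its own span. We also do not know whether the product in Theorem \ref{main} is needed.

\begin{question}
If the cycles of a tropical curve of genus $g$ are disjoint, is its least realizable multiple bounded by a polynomial in $g$?
\end{question}

The paper is organized as follows. Section 2 recalls skeleta and specialization. Section 3 defines the pieces and deduces Corollary \ref{cor} from the main theorem. Section 4 proves Theorem \ref{sharp}, and section 5 proves Theorem \ref{abelian}. Section 6 constructs the functions used for gluing, and Theorem \ref{main} is proved in section 7.

\section{Skeleta and Specialization}

A {\em graph} $\Gamma$ is a finite connected metric graph with rational edge lengths and possibly some unbounded edges, called legs. Its genus is its first Betti number. We subdivide at rational points freely, and write $\Gamma^\bullet$ for the union of the vertices and bounded edges.

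Divisors are taken on $\Gamma^\bullet$. If $\varphi$ is piecewise linear with integer slopes, then $\Delta(\varphi)$ is the divisor whose coefficient at $v$ is minus the sum of the outgoing slopes of $\varphi$ at $v$. Two divisors are equivalent if they differ by some $\Delta(\varphi)$. Points of a common bridge or leg are equivalent, so it will not matter how the legs are subdivided. A divisor has {\em positive rank} if every rational point lies in the support of an equivalent effective divisor. The canonical divisor is $K_\Gamma=\sum_v(\deg(v)-2)(v)$, with degrees computed in $\Gamma^\bullet$. In genus $g$, a point $x$ is a {\em Weierstrass point} if $g(x)$ has positive rank. By Riemann--Roch \cite{GK,MZ}, this happens exactly when $K_\Gamma-g(x)$ is equivalent to an effective divisor.

\begin{definition}
A {\em parameterized tropical curve} is a continuous map $h:\Gamma\rightarrow\R^n$ that takes vertices to rational points, is linear with slope in $\Z^n$ on each edge, and whose outgoing slopes at each vertex sum to zero. Slopes may be zero. The weighted graph $[h]$ is the sum of the images of the non-contracted edges, each weighted by the lattice length of its slope.
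\end{definition}

If $h$ is injective, we identify $\Gamma$ with $[h]$ and speak of an {\em embedded} tropical curve. The same definitions apply in $\R^n/B\Z^n$, where we allow no legs.

Let $C$ be a smooth connected projective curve over $\K$, and let $C^*$ be the complement of finitely many marked points. A semistable model determines a skeleton $\Gamma\subset(C^*)^{\an}$, with one leg for each marked point, and a retraction $r:(C^*)^{\an}\rightarrow\Gamma$. Retracting further to $\Gamma^\bullet$ gives the specialization map $\rho$ on divisors. We use the following standard facts.

\begin{enumerate}
\item[(S1)] The preimage of an open bounded edge is an open annulus. The preimage of an open leg, together with its marked point, is an open unit disc. If $u$ is a coordinate on that disc vanishing at the marked point, then $\val u$ is the distance along the leg \cite{BPR1}.
\item[(S2)] For a non-zero rational function $F$, we have $\Delta(\val F)=\rho((F))$. At a vertex, the outgoing slopes of $\val F$ are the orders of vanishing of the normalized reduction of $F$ on the residue curve. The latter statement also holds for analytic functions defined near the vertex \cite{BPR1}.
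\item[(S3)] If $C$ and $\Gamma$ have the same genus, then $\rho$ takes canonical divisors to divisors equivalent to $K_\Gamma$ \cite{B}.
\item[(S4)] Under a finite morphism of degree $d$, the local degrees in every analytic fiber sum to $d$. The local degree at a point is at least the expansion factor in any direction there. The preimage of a short general segment of $\Gamma$ is a union of segments whose expansion factors sum to $d$ \cite{ABBR}.
\end{enumerate}

For $f:C^*\rightarrow T$, the map $\val f$ factors through $r$, and its restriction to $\Gamma$ is a parameterized tropical curve. We set $\Trop(f)=[\val f|_\Gamma]$. For non-constant $f$, this is the tropicalization of the closure of $f(C^*)$, multiplied by the degree of $f$ onto its image \cite{BPR2}.

\begin{definition}
We say that $h:\Gamma\rightarrow\R^n$ {\em lifts} if there is a map $f:C^*\rightarrow T$ such that $\Gamma$ is a skeleton of $C^*$, the curve $C$ has the same genus as $\Gamma$, and $\val f=h\circ r$.
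\end{definition}

Thus lifting prescribes the parameterization, while realizability does not. The next lemma controls all parameterizations of all multiples of a trivalent curve.

\begin{lemma}\label{harmonic}
Let $\Sigma$ be an embedded trivalent tropical curve, with slope $u_e$ on the oriented edge $e$. Let $\pi:\Gamma'\rightarrow\Sigma$ be a non-constant parameterized tropical curve with image in $\Sigma$. Subdivide both graphs so that each edge $\epsilon$ of $\Gamma'$ is either contracted or mapped onto an edge $e$ with slope $d_\epsilon u_e$, where $d_\epsilon>0$. Then:
\begin{enumerate}
\item for a vertex $\xi$ of $\Gamma'$ and an edge $e$ leaving $\pi(\xi)$, the sum $d_\xi$ of the $d_\epsilon$ over edges leaving $\xi$ and mapping onto $e$ is independent of $e$;
\item the sum $N$ of the $d_\epsilon$ over all edges mapping onto $e$ is positive and independent of $e$, and $[\pi]=N\Sigma$.
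\end{enumerate}
\end{lemma}

\begin{proof}
At a vertex of the subdivided $\Sigma$, there are either two opposite outgoing slopes or three pairwise non-parallel ones. In both cases, every linear relation among them is a multiple of the balancing relation. Balancing at $\xi$ therefore gives (1). Summing over the vertices above a given vertex, and using that $\Sigma$ is connected, gives (2).
\end{proof}

\section{Removing the Known Obstructions}

In this section, we define the pieces of a tropical curve and derive Corollary \ref{cor}.

\begin{definition}
To {\em cut} $\Gamma$ is to write it as a union of closed connected subgraphs $\Gamma_1,\dots,\Gamma_k$, indexed by the vertices of a tree $\mathcal T$, with the following property. For each edge $e=ij$ of $\mathcal T$, the subgraphs $\Gamma_i$ and $\Gamma_j$ meet in a single rational point $x_e$. These {\em cut points} are distinct, and there are no other intersections.

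The {\em piece} $h_i:\widehat\Gamma_i\rightarrow\R^n$ is obtained from $h|_{\Gamma_i}$ by attaching a new leg at each cut point $x_e\in\Gamma_i$. The slope $w_{i,e}$ of this leg, which may be zero, is the one that makes $h_i$ balanced.
\end{definition}

Since $h$ is balanced at $x_e$, we have
\begin{equation}\label{opposite}
w_{i,e}+w_{j,e}=0\qquad\text{for } e=ij.
\end{equation}

The following lemma is a case of Speyer's construction \cite{Spe14}.

\begin{lemma}\label{easy}
A parameterized tropical curve lifts if its graph is a tree, or a cycle with at most one leg at each point.
\end{lemma}

\begin{proof}
A tree is a skeleton of $\PP^1$ with marked points $p_j$. A cycle of length $L$ with legs at distinct positions $\ell_j\in[0,L)$ is a skeleton of the Tate curve $\K^*/t^{L\Z}$ with marked points $p_j=t^{\ell_j}$. Let $w_j$ be the slope on the $j$th leg. For $m\in\Z^n$, the divisor $D=\sum\<m,w_j\>(p_j)$ specializes to $\Delta(\<m,h\>)$, by balancing. Hence it has degree zero, and in the second case $\sum\<m,w_j\>\ell_j\in L\Z$. In both cases $D$ is principal. By (S2), a suitable multiple of a function with divisor $D$ has valuation $\<m,h\>$ on the skeleton. Now let $m$ run through a basis.
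\end{proof}

\begin{definition}
Let $\Theta$ be a block of $\Gamma$, and let $V\subset\R^n$ be the span of the slopes $u_e$ of its edges. We say $\Theta$ is {\em regular in its span} if its vertices are trivalent in $\Gamma$ with pairwise non-parallel slopes, and the map
\[\R^{E(\Theta)}\rightarrow\Hom(H_1(\Theta),V),\qquad (\ell_e)\mapsto\Big(\gamma\mapsto\sum_e\gamma_e\ell_eu_e\Big)\]
is surjective. Here vertices of degree two are suppressed.
\end{definition}

The surjectivity is clear for a cycle, and it is automatic when $\dim V=2$ by a theorem of Mikhalkin \cite{M05}. We use the lifting theorem for regular curves \cite{Spe05,N1,Tyomkin} in this form: a trivalent parameterized tropical curve in $\R^n$, with pairwise non-parallel slopes at each vertex, lifts if the corresponding map to $\Hom(H_1(\Gamma),\R^n)$ is surjective.

\begin{proof}[Proof of Corollary \ref{cor}]
For (1), cut at every point where a cycle meets the rest of $\Gamma$. The pieces are trees and cycles with at most one leg at each point, so they lift by Lemma \ref{easy}. Apply Theorem \ref{main} with $N_i=1$ for the trees and $N_i\geq 2$ for the cycles.

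For (2), cut at the midpoint of every bridge that meets a block. The pieces are trees and blocks with legs. At a vertex of a block, at least two of the three edges belong to the block, so the third slope lies in $V$. The piece therefore lies in a rational translate of $V$, where it is regular. It lifts to a translate of the corresponding subtorus. Apply Theorem \ref{main} again.
\end{proof}

For instance, twice Mikhalkin's cubic is the tropicalization of an elliptic curve. The genus $3$ graph in \cite[\S 5]{K} has three disjoint cycles, so eight times it is realizable.

\section{A Lower Bound from Linear Systems}

Let $\Sigma\subset\R^n$ be an embedded trivalent tropical curve. For a ray $\tau$ of $\Sigma$, write $u_\tau$ for its slope and $v_\tau$ for its initial point. For $m\in\Z^n$, set
\[D_m=\sum_\tau\max(0,\<m,u_\tau\>)\,(v_\tau).\]
The point of the following condition is that it lives on $\Sigma$ itself and makes no reference to a parameterization.

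\begin{proposition}\label{rank}
If $N\Sigma$ is realizable and $D_m\neq 0$, then $ND_m$ has positive rank.
\end{proposition}

\begin{proof}
Let $\Trop(f)=N\Sigma$, let $\Gamma'$ be a skeleton of the domain of $f$, and let $\pi=\val f|_{\Gamma'}$. Its image is $\Sigma$. The function $y=f^*z^{-m}$ has a pole of order $d_\epsilon\<m,u_\tau\>$ at the end of each leg $\epsilon$ over a ray $\tau$ with $\<m,u_\tau\>>0$, and no other poles. So $y$ is non-constant, and by Lemma \ref{harmonic}, $\pi_*\rho$ takes its polar divisor to a divisor equivalent to $ND_m$.

Let $q\in\Sigma^\bullet$ be rational. Choose $P\in C^*(\K)$ with $\val f(P)=q$, and set $\psi=\val(y-y(P))$. Subdivide as in Lemma \ref{harmonic}, so that also $\psi$ is linear on edges. Define a function on the vertices of $\Sigma$ by
\[\Psi(v)=\sum_{\pi(\xi)=v}d_\xi\psi(\xi),\]
and extend it linearly over the bounded edges. If $\epsilon$ maps onto $e$, then $e$ is $d_\epsilon$ times as long as $\epsilon$. By Lemma \ref{harmonic}(1), the slope of $\Psi$ on $e$ is therefore the sum of the slopes of $\psi$ on the edges above $e$. In particular, it is an integer. The two ends of a contracted edge contribute opposite terms to $\pi_*\Delta(\psi)$, so $\Delta(\Psi)=\pi_*\Delta(\psi)$.

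By (S2), $ND_m$ is now equivalent to the image under $\pi_*\rho$ of the zero divisor of $y-y(P)$. That divisor is effective and contains $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For $m=e_{n+1}$, we have $D_m=(x)$. Since $x$ is not a Weierstrass point, $N(x)$ does not have positive rank for $N\leq g$. Proposition \ref{rank} excludes these multiples. For $N\geq g+1$, cut $\Sigma$ at $x$. The pieces are $\Sigma_0$ and a tree, and Theorem \ref{main} applies with $N_1=N$ and $N_2=1$.

It remains to give examples. Choose distinct rational numbers $a_i,b_i,c_i$ for $0\leq i\leq g$ and a large integer $L$. Write $s^+=\max(s,0)$, and consider the two rails in $\R^2$ given by
\begin{align*}
Y&=L+\sum_i(X-a_i)^+-\sum_i(X-b_i)^+,\\
Y&=-L-\sum_i(X-a_i)^++\sum_i(X-c_i)^+.
\end{align*}
Join them by $g+1$ vertical rungs at $X=a_i$. Attach upward rays to the upper rail at $X=b_i$, and downward rays to the lower rail at $X=c_i$. With all weights $1$, this is an embedded trivalent plane tropical curve $\Sigma_0$ of genus $g$, so it lifts. Let $x_0$ be the initial point of an upward ray, and let $x$ be a point on that ray. As $x$ is equivalent to $x_0$, it suffices to show that $x_0$ is not a Weierstrass point.

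Let $\ell$ be the total length of the bounded edges of the rails. It is independent of $L$, so we may assume that every rung is longer than $g\ell$. Suppose that $E=g(x_0)+\Delta(\Psi)$ is effective and contains a point of the lower rail. For a general real number $c$, the sum of the absolute values of the slopes of $\Psi$ at the points of $\Psi^{-1}(c)$ is the degree of $\Delta(\Psi)$ on $\{\Psi>c\}$. This is at most $\deg E=g$. Hence all slopes are at most $g$ in absolute value, and a general level set has at most $g$ points.

The divisor $\Delta(\Psi)$ has positive degree on the lower rail. So $\Psi$ has negative slope as it leaves that rail along some rung. Since $\Psi$ is concave on the rung, it drops by more than $g\ell$ along it. The oscillations of $\Psi$ on the two rails sum to at most $g\ell$. Therefore every value on the upper rail is smaller than every value on the lower rail. A general level in between meets all $g+1$ rungs, which is a contradiction.
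\end{proof}

\section{An Obstruction in Abelian Varieties}

In this section, we prove Theorem \ref{abelian}. We first allow any $Q$ and any embedded trivalent $\Sigma\subset\R^n/B\Z^n$. Write the group $R=\C^*\otimes_\Z\Q$ additively, and let $\mathbf c$ be the symmetric matrix over $R$ whose entries are the classes of the $c_{ij}$.

Orient the edges of $\Sigma$, and choose a representative $\tilde v\in\Q^n$ of each vertex $v$. If the edge $e$ runs from $v$ to $v'$, with length $\ell_e$ and slope $u_e$, then
\[\tilde v+\ell_eu_e=\tilde v'+Bk_e\]
for some $k_e\in\Z^n$. The integer matrix $H=\sum_e u_ek_e^{\top}$ records the homology class of $\Sigma$. By balancing, the terms involving the $\tilde v$ cancel in the following sum, and we obtain
\begin{equation}\label{class}
HB=\sum_e\ell_eu_eu_e^{\top}.
\end{equation}
In particular, $H$ is independent of the choices and of subdivision, and its image is the span of the $u_e$.

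\begin{proposition}\label{reciprocity}
Suppose that some curve in $A_Q$ has tropicalization contained in $\Sigma$. Let $S$ be a rational $n\times n$ matrix with $u_e^{\top}Su_e=0$ for every edge $e$. Then
\[\sum_{i,j}(SH)_{ij}\,\mathbf c_{ij}=0\quad\text{in } R.\]
\end{proposition}

\begin{proof}
Let $f:C\rightarrow A_Q$ be the normalization of the curve, and let $\Gamma'$ be a skeleton of $C$. The map $T^{\an}\rightarrow A_Q^{\an}$ is a topological covering, so $f$ is given by $n$ invertible analytic functions on any simply connected open subset of $C^{\an}$. By (S1) and (S2), it induces a parameterized tropical curve $\pi:\Gamma'\rightarrow\Sigma$. If $\pi$ were constant, then $f$ would lift to $T^{\an}$, and would be constant because $C$ is proper. So Lemma \ref{harmonic} applies. We subdivide as in that lemma, and so that $\Gamma'$ has no loops. Write $s_\epsilon$ for the slope of $\pi$ on an oriented edge $\epsilon$.

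Let $v$ be a vertex of $\Sigma$, and let $P_v\subset\Q^n$ be the span of the slopes at $v$. The quadratic form $u^{\top}Su$ vanishes on $P_v$. Indeed, either $P_v$ is the line spanned by a slope, or it is a plane in which the form vanishes on three distinct lines. The pairing $(a,u)\mapsto a^{\top}Su$ on $\Q^n\times P_v$ is thus alternating on $P_v\times P_v$. By choosing a complement to $P_v$, we extend it to an alternating form $\omega_v$ on $\Q^n$.

Let $\xi$ be a vertex of $\Gamma'$ over $v$. Near $\xi$, choose the lift $(z_1,\dots,z_n)$ of $f$ whose valuation at $\xi$ is $\tilde v$. The functions $t^{-\tilde v_i}z_i$ reduce to non-zero rational functions $\bar z_i$ on the residue curve at $\xi$. An edge $\epsilon$ leaving $\xi$ corresponds to a point $p_\epsilon$ of this curve, where the $\bar z_i$ have the vector of orders $s_\epsilon$. They have no other zeros or poles. Let $\beta_\epsilon\in R^n$ be the class of their vector of leading coefficients with respect to a uniformizer at $p_\epsilon$. A change of uniformizer changes $\beta_\epsilon$ by an element of $s_\epsilon\otimes R$, so
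\[\theta_\epsilon=\beta_\epsilon^{\top}Ss_\epsilon=\omega_v(\beta_\epsilon,s_\epsilon)\in R\]
is well defined. The class in $R$ of the tame symbol of $\bar z_i$ and $\bar z_j$ at $p_\epsilon$ is $\beta_{\epsilon,i}s_{\epsilon,j}-\beta_{\epsilon,j}s_{\epsilon,i}$. By Weil reciprocity, these classes sum to zero. Since $\omega_v$ is alternating, it follows that
\begin{equation}\label{weil}
\sum_{\epsilon\ \text{leaving}\ \xi}\theta_\epsilon=0.
\end{equation}

Next, we compare the two orientations $\epsilon,\bar\epsilon$ of an edge. If the edge is contracted, then $\theta_\epsilon=\theta_{\bar\epsilon}=0$. Otherwise, suppose that $\epsilon$ has length $\ell$ and maps onto the oriented edge $e$. Choose a coordinate $w$ on its annulus such that $\val w$ is the distance from $\xi$. On the annulus, the lift chosen at $\xi$ has the form
\[z_i=a_iw^{s_{\epsilon,i}}(1+\eta_i),\qquad a_i\in\K^*,\quad \val\eta_i>0.\]
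We may take $\beta_\epsilon$ to be the class of the vector of leading coefficients of the $a_i$. At the other end, we use the coordinate $t^\ell/w$. The lift chosen there is obtained from ours by dividing by the period with valuation $Bk_e$. Hence we may take $\beta_{\bar\epsilon}=\beta_\epsilon-\mathbf ck_e$. As $s_{\bar\epsilon}=-s_\epsilon=-d_\epsilon u_e$, we obtain
\[\theta_\epsilon+\theta_{\bar\epsilon}=d_\epsilon(\mathbf ck_e)^{\top}Su_e.\]
Now sum (\ref{weil}) over all $\xi$. By Lemma \ref{harmonic}(2),
\[0=N\sum_e(\mathbf ck_e)^{\top}Su_e=N\sum_{i,j}(SH)_{ij}\,\mathbf c_{ij}.\]
Since $R$ is a $\Q$-vector space and $N>0$, we may divide by $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abelian}]
Suppose that such a curve exists. Let $\mathcal S$ be the space of rational matrices $S$ with $u_e^{\top}Su_e=0$ for all $e$. The $\mathbf c_{ij}$ with $i\leq j$ are linearly independent over $\Q$. By Proposition \ref{reciprocity}, $SH$ is antisymmetric for every $S\in\mathcal S$.

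Suppose that $H$ is singular. By (\ref{class}), there are rational vectors $m\neq 0$ and $m'$ with $m^{\top}u_e=0$ for all $e$ and $m'^{\top}H\neq 0$. Then $S=mm'^{\top}$ lies in $\mathcal S$, and $SH$ has rank one. This is impossible for an antisymmetric matrix.

So $H$ is invertible, and $\dim\mathcal S\leq\binom n2$. But $\mathcal S$ contains all antisymmetric matrices. It also contains a non-zero symmetric matrix, because the rational vectors $u_e$ lie on a quadric cone. This is a contradiction.

Finally, the Abel--Jacobi map embeds a bridgeless graph in its tropical Jacobian as a tropical curve \cite{MZ}. A trivalent graph of genus $n\geq 4$ has $3n-3<\binom{n+1}{2}$ edges, so their directions lie on a quadric cone.
\end{proof}

Some hypothesis on the $c_{ij}$ is necessary. The Jacobian of a Mumford curve with the given skeleton contains that curve, and its tropicalization is the Abel--Jacobi image.

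\section{Functions with a Single Pole}

We return to Theorem \ref{main}. Its proof requires functions whose valuation detects a given leg and nothing else. It is not enough to have a pole of order $N$ at the marked point, since the function must also have no zeros in the surrounding disc.

\begin{lemma}\label{pole}
Let $C$ be a marked curve with a skeleton $\Gamma$ of the same genus. Let $p$ be a marked point, whose closed leg $\tau$ begins at $x$. Let $N\geq 1$, and suppose that $K_\Gamma-(N-1)(x)$ is not equivalent to an effective divisor. Then there are a rational function $F$ of degree $N$ on $C$ and a finite set $\mathcal A\subset\C$ such that, for all $y\in(C^*)^{\an}$:
\begin{enumerate}
\item if $r(y)\in\tau\setminus\{x\}$, then $\val F(y)=-N\dist(x,r(y))$;
\item if $r(y)\notin\tau\setminus\{x\}$, then $\val F(y)\geq 0$;
\item if $r(y)\notin\tau$, then $\val(F(y)-a)>0$ for some $a\in\mathcal A$.
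\end{enumerate}
\end{lemma}

\begin{proof}
We write $|\cdot|=\exp(-\val)$. Let $D=\{|u|<1\}$ be the disc of the leg, as in (S1). Expand a regular $1$-form on $C$ as
\[\omega=\sum_{k\geq 1}a_k(\omega)\,u^k\,\frac{du}{u}\]
on $D$. Every point of $D(\K)$ specializes to $x$. By (S3) and the hypothesis, a non-zero $\omega$ has at most $N-2$ zeros in $D$. If it has exactly $\kappa-1$, then its term of index $\kappa$ dominates on the circle $|u|=s$ for all $s$ close to $1$. Letting $s$ tend to $1$, we see that $|a_k(\omega)|\leq|a_\kappa(\omega)|$ for all $k$. Since $\kappa<N$,
\begin{equation}\label{dominated}
|a_N(\omega)|\leq\max_{k<N}|a_k(\omega)|,
\end{equation}
and the linear forms $a_1,\dots,a_{N-1}$ span the dual of $H^0(C,\Omega^1_C)$.

Among these forms, choose a basis whose determinant has the largest absolute value. By Cramer's rule, the remaining ones are combinations of this basis with coefficients of absolute value at most $1$. Evaluating (\ref{dominated}) on the dual basis shows that the same is true of $a_N$. Thus there is a relation
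\[a_N+\sum_{k=1}^{N-1}b_{-k}a_k=0,\qquad |b_{-k}|\leq 1.\]
In genus zero, we simply take all $b_{-k}=0$. By Serre duality, $u^{-N}+\sum b_{-k}u^{-k}$ is the principal part of a rational function $F$ whose only pole is $p$. It has degree $N$. After subtracting a constant, we may assume that its expansion $\sum_{k\geq -N}b_ku^k$ on $D$ has $b_0=0$.

For $s<1$ in $|\K^*|$, the complement of $\{|u|<s\}$ in $C^{\an}$ is an affinoid with a single Shilov boundary point. By the maximum principle, the supremum of $|F|$ on it is
\[M(s)=\max_k|b_k|s^k.\]
These affinoids shrink as $s$ grows, so $M$ is non-increasing. Therefore no positive index can attain the maximum. As $b_0=0$, we conclude that $M(s)=s^{-N}$. Letting $s$ tend to $1$ shows that $|F|\leq 1$ outside $D$, which is (2). It also shows that $|b_k|\leq 1$ for all $k$. Hence $|u^NF-1|<1$ on $D$, which gives (1).

By continuity, $F$ maps $x$ to the Gauss point of $\PP^1$, and it expands $\tau$ by the factor $N=\deg F$. By (S4), $x$ is the only preimage of the Gauss point. The set $r^{-1}(\Gamma\setminus\tau)$ has finitely many connected components. The image of each one is connected, avoids the Gauss point, and lies in the closed unit disc. It is therefore contained in a single residue class. This proves (3).
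\end{proof}

\section{Proof of the Lifting Theorem}

We now prove Theorem \ref{main}. Set $N=N_1\cdots N_k$.

We begin by rescaling the lifts. The automorphism of $\K$ given by $t^a\mapsto t^{a/N_i}$ divides all valuations by $N_i$. Apply it to a lift of the piece $h_i$, and then raise the map to the $N_i$th power. We obtain a map $f_i:C_i^*\rightarrow T$. The skeleton of $C_i^*$ is $\widehat\Gamma_i$ with all lengths divided by $N_i$. We identify this skeleton with $\widehat\Gamma_i$ as a topological space, and write $r_i$ for the retraction. Then
\[\val f_i=h_i\circ r_i,\qquad \Trop(f_i)=N_i[h_i].\]

Condition (\ref{condition}) is unaffected by rescaling the metric. For each cut point $x_e\in\Gamma_i$, Lemma \ref{pole} applied to the new leg at $x_e$ gives a function $F_{i,e}$ of degree $N_i$ on $C_i$ and a finite set $\mathcal A_{i,e}\subset\C$. Let $\bar r_i:(C_i^*)^{\an}\rightarrow\Gamma_i$ be $r_i$ followed by the contraction of the new legs, and set
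\[\delta_{i,e}=\max(0,-\val F_{i,e}).\]
By parts (1) and (2) of the lemma, $\delta_{i,e}$ is the distance travelled along the new leg at $x_e$, measured in the original metric of $\widehat\Gamma_i$. Consequently,
\begin{equation}\label{split}
\val f_i=h\circ\bar r_i+\sum_{e\ni i}\delta_{i,e}\,w_{i,e}.
\end{equation}

\begin{lemma}\label{fiber}
There are a smooth connected projective curve $Z$, finite morphisms $\pi_i:Z\rightarrow C_i$ of degrees $N/N_i$, and constants $\lambda_e\in\C\setminus(\mathcal A_{i,e}+\mathcal A_{j,e})$ such that
\begin{equation}\label{glue}
F_{i,e}\circ\pi_i+F_{j,e}\circ\pi_j=\lambda_e
\end{equation}
for every edge $e=ij$ of $\mathcal T$.
\end{lemma}

\begin{proof}
Number the vertices of $\mathcal T$ so that each $j>1$ is joined to exactly one earlier vertex $i$, by an edge $e$. Start with $Z_1=C_1$. Suppose that $Z_{j-1}$ has been constructed, with degree $N_1\cdots N_{j-1}/N_l$ over $C_l$ for each $l<j$. Consider the maps
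\[\lambda_e-F_{i,e}\circ\pi_i:Z_{j-1}\rightarrow\PP^1,\qquad F_{j,e}:C_j\rightarrow\PP^1.\]
Their degrees are $N_1\cdots N_{j-1}$ and $N_j$. For all but finitely many $\lambda_e\in\C$, they have no common branch point other than $\infty$. Choose such a $\lambda_e$ outside $\mathcal A_{i,e}+\mathcal A_{j,e}$.

The intersection of the Galois closures of the two function fields is unramified over the affine line. It is trivial, since $\K$ has characteristic zero. The two function fields are thus linearly disjoint over that of $\PP^1$, and the fiber product is irreducible. Let $Z_j$ be its normalization. It has degree $N_j$ over $Z_{j-1}$ and degree $N_1\cdots N_{j-1}$ over $C_j$. Take $Z=Z_k$.
\end{proof}

Let $Z^*=\bigcap_i\pi_i^{-1}(C_i^*)$. Choose $c\in T$ with $\val c=-\sum_e h(x_e)$, and define
\[f=c\cdot\prod_{i=1}^k(f_i\circ\pi_i):Z^*\rightarrow T.\]
We claim that $\Trop(f)=N[h]$.

Let $y\in(Z^*)^{\an}$, and write $y_i=\pi_i(y)$. For $e=ij$, equation (\ref{glue}) and the ultrametric inequality give $\delta_{i,e}(y_i)=\delta_{j,e}(y_j)$. When we sum (\ref{split}) over $i$, the terms coming from the new legs therefore cancel in pairs, by (\ref{opposite}). We are left with
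\begin{equation}\label{sum}
\val f(y)=\sum_{i=1}^k h(\bar r_i(y_i))-\sum_e h(x_e).
\end{equation}

For each edge $e=ij$, at least one of $\bar r_i(y_i)$ and $\bar r_j(y_j)$ equals $x_e$. Otherwise, Lemma \ref{pole}(3) and (\ref{glue}) would put $\lambda_e$ in $\mathcal A_{i,e}+\mathcal A_{j,e}$. The $k-1$ cut points are distinct, so they account for $k-1$ of the $k$ points $\bar r_i(y_i)$. These terms cancel the second sum in (\ref{sum}), and $\val f(y)$ is the image under $h$ of the one remaining point.

Let $\Gamma_i^\circ$ be $\Gamma_i$ with its cut points removed, and let
\[U_i=\{y\in(Z^*)^{\an}\mid r_i(y_i)\in\Gamma_i^\circ\}.\]
We have shown that the open sets $U_i$ are disjoint, that
\[\val f=\val(f_i\circ\pi_i)\quad\text{on } U_i,\]
and that $\val f$ takes only the finitely many values $h(x_e)$ outside their union. Thus only the parts of a skeleton of $Z^*$ that lie in some $U_i$ contribute to $\Trop(f)$. By (S4), the contribution of $U_i$ is $\deg\pi_i$ times the contribution of $\Gamma_i^\circ$ to $\Trop(f_i)$. The latter is $N_i[h|_{\Gamma_i}]$. Therefore,
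\[\Trop(f)=\sum_{i=1}^k\frac{N}{N_i}\cdot N_i\,[h|_{\Gamma_i}]=N[h].\]

Finally, if $N_2=\dots=N_k=1$, then $\pi_1$ has degree one. In this case $Z$ is isomorphic to $C_1$ and has the genus of $\Gamma_1$. When the other subgraphs are trees, this is the genus of $\Gamma$. \qed

\begin{thebibliography}{99}

\bibitem{A} O. Amini, Equidistribution of Weierstrass points on curves over non-Archimedean fields, arXiv:1412.0926.

\bibitem{ABBR} O. Amini, M. Baker, E. Brugall\'e, and J. Rabinoff, Lifting harmonic morphisms I: metrized complexes and Berkovich skeleta, {\em Res. Math. Sci.} 2 (2015).

\bibitem{B} M. Baker, Specialization of linear systems from curves to graphs, {\em Algebra Number Theory} 2 (2008).

\bibitem{BN} M. Baker and S. Norine, Harmonic morphisms and hyperelliptic graphs, {\em Int. Math. Res. Not.} (2009).

\bibitem{BPR1} M. Baker, S. Payne, and J. Rabinoff, On the structure of non-Archimedean analytic curves, {\em Contemp. Math.} 605 (2013).

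\bibitem{BPR2} M. Baker, S. Payne, and J. Rabinoff, Nonarchimedean geometry, tropicalization, and metrics on curves, {\em Algebr. Geom.} 3 (2016).

\bibitem{Bl} T. Blomme, Tropical curves in abelian surfaces I: enumeration of curves passing through points, arXiv:2202.07250.

\bibitem{BL} S. Bosch and W. L\"utkebohmert, Degenerating abelian varieties, {\em Topology} 30 (1991).

\bibitem{GK} A. Gathmann and M. Kerber, A Riemann--Roch theorem in tropical geometry, {\em Math. Z.} 259 (2008).

\bibitem{GS} A. Gross and F. Shokrieh, Tautological cycles on tropical Jacobians, {\em Algebra Number Theory} 17 (2023).

\bibitem{K} E. Katz, Lifting tropical curves in space and linear systems on graphs, {\em Adv. Math.} 230 (2012).

\bibitem{LNR} M. Lam, C. K. Ng, and D. Ranganathan, Combinatorics of Hurwitz degenerations and tropical realizability, arXiv:2410.20831.

\bibitem{M04} G. Mikhalkin, Amoebas of algebraic varieties and tropical geometry, in {\em Different Faces of Geometry}, Kluwer/Plenum, 2004.

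\bibitem{M05} G. Mikhalkin, Enumerative tropical algebraic geometry in $\R^2$, {\em J. Amer. Math. Soc.} 18 (2005).

\bibitem{MZ} G. Mikhalkin and I. Zharkov, Tropical curves, their Jacobians and theta functions, {\em Contemp. Math.} 465 (2008).

\bibitem{N1} T. Nishinou, Correspondence theorems for tropical curves I, arXiv:0912.5090.

\bibitem{N2} T. Nishinou, Realization of tropical curves in abelian surfaces, arXiv:2007.16148.

\bibitem{RSW} D. Ranganathan, K. Santos-Parker, and J. Wise, Moduli of stable maps in genus one and logarithmic geometry II, {\em Algebra Number Theory} 13 (2019).

\bibitem{Spe05} D. Speyer, {\em Tropical geometry}, Ph.D. thesis, University of California, Berkeley, 2005.

\bibitem{Spe14} D. Speyer, Parameterizing tropical curves I: curves of genus zero and one, {\em Algebra Number Theory} 8 (2014).

\bibitem{Tyomkin} I. Tyomkin, Tropical geometry and correspondence theorems via toric stacks, {\em Math. Ann.} 353 (2012).

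\end{thebibliography}

\end{document}
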